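\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqq}{\mathbb F_{q^2}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\Hall}{\mathrm{Hall}}
\newcommand{\N}{\mathrm N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\title{Complete $m$-arcs of optimal order in Hall planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete $m$-arc in a projective plane of order $n$ has at least $\sqrt{m(m-1)n}$ points. For fixed $m\geq 3$, the smallest published families have about $n$ points, and it has been open whether the order of magnitude $\sqrt n$ is ever attained. We show that it is attained for every power of two $m\geq 4$. More precisely, every Hall plane of even order $n\geq m^2$ contains a complete $m$-arc with fewer than $\frac12(m-1)(m+6)\sqrt n$ points. This determines the size of the smallest complete $m$-arc in these planes up to a factor depending only on $m$. The construction combines $m-1$ Baer sublines of the Desarguesian plane with a Denniston maximal arc lying in a Baer subplane of the Hall plane.
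\end{abstract}

\section{Introduction}

\textbf{Overview.} An \emph{$m$-arc} of a finite projective plane is a set of points with at most $m$ on each line. It is \emph{complete} if no further point can be added to it. These objects have been studied since the work of Segre and Barlotti in the 1950s; see \cite{Hirschfeld}. One of the basic problems is to determine the size $t_m(\Pi)$ of the smallest complete $m$-arc of a plane $\Pi$. If $\Pi$ has order $n$, a counting argument gives
\begin{equation}\label{eq:lower}
t_m(\Pi)\geq \sqrt{m(m-1)n}.
\end{equation}
Bounds of this type are due to Lunelli and Sce \cite{LS} for $m=2$, and to Alabdullah and Hirschfeld \cite{AH} for general $m$.

For $m=2$, Bound \eqref{eq:lower} is correct up to logarithmic factors. Sz\H onyi \cite{Szonyi} found complete arcs with $O(\sqrt n\log^2 n)$ points in certain Andr\'e planes of square order. Kim and Vu \cite{KV} then proved that every plane contains a complete arc with at most $\sqrt n\log^c n$ points, where $c$ is an absolute constant.

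For $m\geq 3$ the gap is much wider, and even finding complete $m$-arcs with fewer than $n$ points in $\PG(2,n)$ is a classical problem. Bartoli and Micheli \cite{BM} solved it for $m\geq 8$ and $n$ large, using curves of degree $m$. Further constructions from algebraic curves were given by Korchm\'aros, Nagy and Sz\H onyi \cite{KNS} and by Bastioni and Micheli \cite{BaM}. For fixed $m$, the sizes of these arcs grow linearly with $n$. To the best of our knowledge, for no fixed $m\geq 3$ was an infinite family of planes known in which \eqref{eq:lower} is sharp up to a constant factor.

\medskip
\noindent\textbf{Our contribution.} We provide such families for infinitely many values of $m$. Let $\Hall(q^2)$ denote the Hall plane of order $q^2$. Our main result is the following.

\begin{quote}
\textbf{Theorem \ref{thm:main}.} Let $m$ and $q$ be powers of $2$ with $4\leq m\leq q$. Then
\[
\sqrt{m(m-1)}\,q\;\leq\; t_m(\Hall(q^2))\;<\;\frac{(m-1)(m+6)}{2}\,q .
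\]
\end{quote}

For instance, every Hall plane of even order $n$ has a complete $4$-arc with fewer than $15\sqrt n$ points. In particular, for these degrees no lower bound valid in all projective planes can improve on \eqref{eq:lower} by an unbounded factor as $n$ grows. The proof is elementary. We exhibit an explicit $m$-arc with at most $2(m-1)q$ points and show that \emph{every} complete $m$-arc containing it satisfies the upper bound.

The construction has two steps. The lines of a Baer subplane cover $\PG(2,q^2)$, and almost all of them meet the union of $m$ lines of the subplane in exactly $m$ points. This union is not an $m$-arc, since each of its $m$ parts is collinear. We therefore derive the plane in such a way that the parts become conics. Derivation also removes $q+1$ lines of the subplane, and about $q^3$ points are no longer covered. All these points, however, lie on lines that meet one fixed conic inside its own Baer subplane. In the second step we enlarge this conic to a maximal arc of degree $m$. Almost all of those lines then become $m$-secants, and after the removal of $m-1$ points no line is overfilled.

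Some of the ingredients are classical. The use of Baer sublines to cover a plane by secants goes back to Ughi \cite{Ughi}, and Sz\H onyi \cite{Szonyi} already looked for small complete arcs in planes obtained by net replacement. Baer subplanes were used in \cite{DHSV} to construct small blocking sets in Hall planes. The maximal arcs are those of Denniston \cite{Denniston}. Our result does not cover Desarguesian planes, planes of odd order, or degrees other than powers of two.

\medskip
\noindent\textbf{Outline.} Section \ref{sec:prelim} recalls what we need about $m$-arcs, Denniston arcs and Hall planes. In Section \ref{sec:baer} we describe how the lines of a suitable Baer subplane behave under derivation. Section \ref{sec:construction} contains the construction and the proof of the main theorem. Open problems are collected in Section \ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

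Throughout the paper, $q\geq 4$ is a power of $2$. We write $\N(z)=z^{q+1}$ for the norm of $\Fqq$ over $\Fq$, and we put
\[
\mu=\{z\in\Fqq \,:\, \N(z)=1\},
\]
a group of order $q+1$. For every $c\in\mu$, the solutions of $z^q=cz$ form a one-dimensional $\Fq$-subspace of $\Fqq$. An \textbf{$\Fq$-line} of $\Fqq$ is a set of the form $z+\Fq\,\xi$ with $\xi\neq0$.

\subsection{Complete $m$-arcs}

\begin{defin}
Let $\Pi$ be a projective plane of order $n$, and let $2\leq m\leq n$. A set $\cS$ of points is an \textbf{$m$-arc} if $|\ell\cap\cS|\leq m$ for every line $\ell$. The \textbf{deficiency} of $\ell$ is
\[
\delta(\ell)=m-|\ell\cap\cS|,
\]
and a line of deficiency $0$ is an \textbf{$m$-secant}. An $m$-arc is \textbf{complete} if it is not properly contained in another $m$-arc, that is, if every point outside it lies on an $m$-secant.
\end{defin}

Since $m$ is at most $n$, a complete $m$-arc is not the whole plane, so it has an $m$-secant. Hence a complete $m$-arc with $k$ points is a complete $(k,m)$-arc in the terminology of \cite{Hirschfeld}. We include a proof of \eqref{eq:lower} that works in an arbitrary plane.

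\begin{prop}[cf.\ \cite{LS,AH}]\label{prop:lower}
A complete $m$-arc in a projective plane of order $n$ has at least $\sqrt{m(m-1)n}$ points.
\end{prop}

\begin{proof}
Suppose that it has $k<\sqrt{m(m-1)n}$ points, so that in particular $k<mn$. By counting pairs of points, the number of $m$-secants is at most $k(k-1)/(m(m-1))<n$. Each of them contains $n+1-m$ points outside the arc. Completeness now gives
\[
n^2+n+1\leq k+n(n+1-m)<n^2+n,
\]
a contradiction.
\end{proof}

Our upper bound will come from the following observation.

\begin{lemma}\label{lem:cover}
Let $\cS$ be an $m$-arc, and let $\cL$ be a set of lines covering all the points of the plane. Then every $m$-arc $\cK$ containing $\cS$ satisfies
\[
|\cK|\leq|\cS|+\sum_{\ell\in\cL}\delta(\ell),
\]
where the deficiencies are taken with respect to $\cS$.
\end{lemma}

\begin{proof}
Every point of $\cK\setminus\cS$ lies on some $\ell\in\cL$, and $\ell$ contains at most $\delta(\ell)$ such points.
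\end{proof}

\subsection{Circles and Denniston arcs}

Along an $\Fq$-line, the norm is given by
\begin{equation}\label{eq:norm}
\N(z+\lambda\xi)=\N(z)+\lambda(z\xi^q+z^q\xi)+\lambda^2\N(\xi),\qquad\lambda\in\Fq .
\end{equation}
This is a polynomial of degree two in $\lambda$. Hence \emph{every $\Fq$-line meets $\mu$ in at most two points}. The next result is due to Denniston, and we recall its short proof.

\begin{prop}[see \cite{Denniston}]\label{prop:denniston}
Let $H$ be an additive subgroup of $\Fq$ of order $m\geq2$, and let
\[
\Delta=\{z\in\Fqq\,:\,\N(z)\in H\}.
\]
Then $|\Delta|=(m-1)(q+1)+1$, and every $\Fq$-line meets $\Delta$ in $0$ or $m$ points.
\end{prop}

\begin{proof}
Each nonzero element of $\Fq$ is the norm of $q+1$ elements, which gives $|\Delta|$. Consider the line $z+\Fq\,\xi$ and put $\tau=z\xi^q+z^q\xi$. Note that $\tau=0$ if and only if $z\in\Fq\,\xi$, that is, if and only if the line passes through $0$.

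If $\tau=0$, then \eqref{eq:norm} is a bijective function of $\lambda$, and the line has $m$ points in $\Delta$. If $\tau\neq0$, then $\lambda\mapsto\tau\lambda+\N(\xi)\lambda^2$ is additive and two-to-one, with image a subgroup $B$ of index $2$. So the norm maps the line two-to-one onto a coset of $B$. This coset does not contain $0$, because the line does not. It is therefore $\Fq\setminus B$, which contains either $0$ or $m/2$ elements of $H$.
\end{proof}

\subsection{The Hall plane}

We use the description of $\Hall(q^2)$ as an Andr\'e plane, obtained by deriving $\PG(2,q^2)$ with respect to the slopes in $\mu$; see \cite{Andre,HP}. Its affine points are the pairs $(x,y)\in\Fqq^2$, and its affine lines are of two kinds.

\begin{enumerate}[label=(\arabic*)]
\item The \textbf{ordinary lines} are $x=b$ and $y=ax+b$, with $a\in\Fqq\setminus\mu$ and $b\in\Fqq$.
\item The \textbf{new lines} are $y=ax^q+b$, with $a\in\mu$ and $b\in\Fqq$.
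\end{enumerate}

The projective plane is obtained by adding the line at infinity $\ell_\infty$. Thus the ordinary lines are the lines of $\AG(2,q^2)$ whose slope is not in $\mu$. Every affine point lies on $q+1$ new lines, and every new line is a coset of a two-dimensional $\Fq$-subspace of $\Fqq^2$.

\section{A Baer subplane under derivation}\label{sec:baer}

For $u,v\in\Fqq$, define the affine point
\[
P(u,v)=(u+v,\,uv).
\]
Then $P(u,v)=P(u',v')$ if and only if $u',v'$ coincide with $u,v$ up to order. For $u\in\mu$ we set
\[
R_u=\{P(u,v)\,:\,v\in\Fqq\},\qquad C_u=\{P(u,v)\,:\,v\in\mu\}.
\]
The set $R_u$ is the line $y=ux+u^2$ of $\AG(2,q^2)$. Its slope lies in $\mu$, so it is not a line of the Hall plane. For distinct $u,w\in\mu$ we have
\begin{equation}\label{eq:meet}
R_u\cap R_w=C_u\cap C_w=\{P(u,w)\}.
\end{equation}

\subsection{The new lines}

The first two parts of the next lemma say that $R_u$ is an affine Baer subplane of $\Hall(q^2)$ in which $C_u$ is a conic. The third part controls how different subplanes interact.

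\begin{lemma}\label{lem:new}
Let $u,w\in\mu$ be distinct, and let $\ell$ be a new line.
\begin{enumerate}[label=(\arabic*)]
\item An ordinary line meets $R_u$ in at most one point. Consequently, the line joining two points of $R_u$ is a new line.
\item The set $\{v\in\Fqq : P(u,v)\in\ell\}$ is empty or an $\Fq$-line. In particular, $|\ell\cap C_u|\leq2$.
\item If $\ell$ meets both $R_u$ and $R_w$, then $P(u,w)\in\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An ordinary line and $R_u$ are distinct lines of $\AG(2,q^2)$.

(2) Let $\ell$ be $y=ax^q+b$. Then $P(u,v)\in\ell$ if and only if
\[
uv+av^q=au^q+b .
\]
The left-hand side is $\Fq$-linear in $v$, and its kernel is one-dimensional because $u/a\in\mu$. The last assertion follows from \eqref{eq:norm}.

(3) Regard $\ell$ as an affine plane over $\Fq$. By (2), the sets $\ell\cap R_u$ and $\ell\cap R_w$ are lines of this plane. Their directions lie in the subspaces $y=ux$ and $y=wx$, which intersect trivially. So the two lines are not parallel and have a common point. By \eqref{eq:meet}, this point is $P(u,w)$.
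\end{proof}

\subsection{A covering family of lines}

Let $\cB$ be the set of the lines of $\AG(2,q^2)$ of the form
\[
\ell(r,c):\quad rx+c^qy+c=0,\qquad (r,c)\in(\Fq\times\Fqq)\setminus\{(0,0)\}.
\]
Pairs that are proportional over $\Fq$ give the same line. Geometrically, these are the lines of the Baer subplane of $\PG(2,q^2)$ formed by the points $(1:x:y)=(z^q:s:z)$, with $s\in\Fq$ and $z\in\Fqq$. We denote by $\cB_0$ the set of the ordinary lines in $\cB$.

\begin{prop}\label{prop:baer}
The following hold.
\begin{enumerate}[label=(\arabic*)]
\item Every affine point lies on a line of $\cB$.
\item $\cB\setminus\cB_0=\{R_u : u\in\mu\}$.
\item For every $u\in\mu$, each line of $\cB_0$ meets $R_u$ in exactly one point, and this point belongs to $C_u$.
\item For distinct $u,w\in\mu$, at most $q-1$ lines of $\cB_0$ pass through $P(u,w)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For a fixed point $(x,y)$, the map $(r,c)\mapsto rx+c^qy+c$ is $\Fq$-linear from a space of dimension $3$ to a space of dimension $2$. Hence its kernel is nontrivial.

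(2) Suppose that $\ell(r,c)$ is not ordinary. Then $c\neq0$ and the slope $u=r/c^q$ lies in $\mu$, so that $r^2=c^{q+1}$. Thus $u^2=c/c^q$, and the line is $y=ux+u^2$. Conversely, $R_u=\ell(1,u)$ for every $u\in\mu$.

(3) Let $\ell(r,c)$ be ordinary. It contains $P(u,v)$ if and only if
\[
(r+c^qu)\,v=ru+c .
\]
If $r+c^qu=0$, then $c\neq0$ and the line has slope $u$, which is excluded. So there is exactly one solution $v$. Since $r+c^qu=u(ru+c)^q$, the elements $r+c^qu$ and $ru+c$ have the same norm. Hence $v\in\mu$.

(4) Consider the $\Fq$-linear map $(r,c)\mapsto r(u+w)+c^quw+c$. It is nonzero because $u\neq w$. Each of its values $z$ satisfies $uw\,z^q=z$, so it has rank one and its kernel has dimension two. Therefore at most $q+1$ lines of $\cB$ pass through $P(u,w)$, and two of them are $R_u$ and $R_w$.
\end{proof}

\section{The construction}\label{sec:construction}

From now on, $m$ is a power of $2$ with $4\leq m\leq q$. Choose an additive subgroup $H$ of $\Fq$ of order $m$ with $1\in H$, and a subset $I\subseteq\mu$ of size $m$ with $1\in I$. Put $J=I\setminus\{1\}$. We call the $\binom m2$ points $P(u,w)$, with $u,w\in I$ distinct, the \textbf{vertices}. Define
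\[
D=\{P(1,v)\,:\,\N(v)\in H\},\qquad Z=\{P(1,u)\,:\,u\in J\}.
\]
Since $1\in H$, we have $Z\subseteq C_1\subseteq D\subseteq R_1$. By Lemma \ref{lem:new}(2) and Proposition \ref{prop:denniston},
\begin{equation}\label{eq:D}
|\ell\cap D|\in\{0,m\}\quad\text{for every new line }\ell .
\end{equation}
The set that we study is
\begin{equation}\label{eq:S}
\cS=\Bigl(D\cup\bigcup_{u\in J}C_u\Bigr)\setminus Z .
\end{equation}
By \eqref{eq:meet}, it satisfies
\begin{equation}\label{eq:traces}
\cS\cap R_1=D\setminus Z,\qquad \cS\cap R_u=C_u\setminus\{P(1,u)\}\quad(u\in J).
\end{equation}

\subsection{The arc property}

\begin{prop}\label{prop:arc}
The set $\cS$ is an $m$-arc of $\Hall(q^2)$, and
\[
|\cS|=2(m-1)q+1-\binom{m-1}{2}.
\]
\end{prop}

\begin{proof}
The set $D\setminus Z$ has $(m-1)q+1$ points. The $m-1$ sets $C_u\setminus\{P(1,u)\}$, with $u\in J$, have $q$ points each and are disjoint from $R_1$. Any two of them share exactly one point, and no three have a point in common. This gives $|\cS|$.

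The line $\ell_\infty$ misses $\cS$. Since $\cS$ is contained in the union of the $m$ sets $R_u$ with $u\in I$, Lemma \ref{lem:new}(1) shows that an ordinary line contains at most $m$ points of $\cS$. Now let $\ell$ be a new line, and put
\[
U=\{u\in J\,:\,\ell\cap R_u\neq\emptyset\}.
\]

\begin{enumerate}[label=(\alph*)]
\item Suppose that $\ell$ meets $R_1$. By Lemma \ref{lem:new}(3), it contains $P(1,u)$ for every $u\in U$. These $|U|$ points lie in $Z\subseteq D$, so by \eqref{eq:D} the line has at most $m-|U|$ points in $D\setminus Z$. For each $u\in U$, it contains at most one point of $C_u$ other than $P(1,u)$. Hence $|\ell\cap\cS|\leq(m-|U|)+|U|=m$.

\item Suppose that $\ell$ misses $R_1$. If $U$ is empty, then $\ell$ misses $\cS$. Otherwise, fix $u\in U$. For every other $w\in U$, Lemma \ref{lem:new}(3) gives $P(u,w)\in\ell\cap C_u$. As $|\ell\cap C_u|\leq2$, there are at most two such $w$. Each of the corresponding sets $\ell\cap C_w$ contains $P(u,w)$, and so it has at most one point outside $C_u$. Hence $|\ell\cap\cS|\leq4\leq m$. \qedhere
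\end{enumerate}
\end{proof}

\subsection{Covering the plane by almost full lines}

Let $\cL_D$ be the set of the new lines that meet $D$. These lines take over the role of the members of $\cB$ that were removed by the derivation.

\begin{prop}\label{prop:covering}
The lines of $\cB_0\cup\cL_D\cup\{\ell_\infty\}$ cover all the points of $\Hall(q^2)$.
\end{prop}

\begin{proof}
Let $X$ be an affine point that lies on no line of $\cB_0$. By Proposition \ref{prop:baer}(1) and (2), we have $X\in R_t$ for some $t\in\mu$. The point $P(1,t)$ lies in both $R_t$ and $C_1\subseteq D$. If $X=P(1,t)$, then any new line through $X$ belongs to $\cL_D$. Otherwise, the line joining $X$ and $P(1,t)$ is new by Lemma \ref{lem:new}(1), and hence it belongs to $\cL_D$.
\end{proof}

It remains to bound the deficiencies of these lines with respect to $\cS$.

\begin{lemma}\label{lem:def-ordinary}
We have
\[
\sum_{\ell\in\cB_0}\delta(\ell)\leq\frac{(m-1)(m+2)}{2}\,(q-1).
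\]
\end{lemma}

\begin{proof}
Let $\ell\in\cB_0$. By Proposition \ref{prop:baer}(3), for each $u\in I$ the line $\ell$ meets $R_u$ in a single point $X_u$, and $X_u\in C_u$. Every point of $\ell\cap\cS$ is one of the $X_u$, and every $X_u$ outside $Z$ belongs to $\cS$. By \eqref{eq:meet}, each vertex on $\ell$ occurs exactly twice in the list $(X_u)_{u\in I}$, while every other entry occurs once.

Thus, if $\ell$ contains $i$ vertices in $Z$ and $j$ vertices outside $Z$, then $\delta(\ell)=2i+j$. There are $m-1$ vertices in $Z$ and $\binom{m-1}2$ outside it. By Proposition \ref{prop:baer}(4), each of them lies on at most $q-1$ lines of $\cB_0$. So the sum is at most
\[
(q-1)\left(2(m-1)+\binom{m-1}{2}\right)=\frac{(m-1)(m+2)}{2}\,(q-1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:def-new}
We have
\[
\sum_{\ell\in\cL_D}\delta(\ell)\leq\binom m2 .
\]
\end{lemma}

\begin{proof}
Let $\ell\in\cL_D$. By \eqref{eq:D} it contains exactly $m$ points of $D$. At most two of them lie in $Z$, since $Z\subseteq C_1$. We distinguish three cases.

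\begin{enumerate}[label=(\alph*)]
\item If $\ell\cap Z=\emptyset$, then $\delta(\ell)=0$.

\item Let $\ell\cap Z=\{P(1,u)\}$. Then $\ell$ has $m-1$ points in $D\setminus Z$, so $\delta(\ell)\leq1$. If $\ell$ contains a second point of $C_u$, then by \eqref{eq:meet} and \eqref{eq:traces} this point belongs to $\cS\setminus R_1$, and $\delta(\ell)=0$. By Lemma \ref{lem:new}(1) and (2), the $q$ points of $C_u\setminus\{P(1,u)\}$ are joined to $P(1,u)$ by $q$ distinct new lines. Hence only one of the $q+1$ new lines through $P(1,u)$ has no second point in $C_u$. Altogether, the lines of this case contribute at most $m-1$ to the sum.

\item Let $\ell\cap Z=\{P(1,u),P(1,w)\}$ with $u\neq w$. Then $\ell$ meets both $R_u$ and $R_w$, so by Lemma \ref{lem:new}(3) it contains $P(u,w)\in\cS\setminus R_1$. Together with the $m-2$ points of $\ell\cap(D\setminus Z)$, this gives $\delta(\ell)\leq1$. Such a line is determined by the pair $\{u,w\}$, so the lines of this case contribute at most $\binom{m-1}2$.
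\end{enumerate}
The claim follows from $(m-1)+\binom{m-1}2=\binom m2$.
\end{proof}

\subsection{The smallest complete $m$-arcs}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $m$ and $q$ be powers of $2$ with $4\leq m\leq q$. Then
\[
\sqrt{m(m-1)}\,q\;\leq\; t_m(\Hall(q^2))\;<\;\frac{(m-1)(m+6)}{2}\,q .
\]
Moreover, the upper bound holds for the size of every complete $m$-arc containing the set $\cS$ defined in \eqref{eq:S}.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{prop:lower} with $n=q^2$. By Proposition \ref{prop:arc}, the set $\cS$ is an $m$-arc, and so it is contained in some complete $m$-arc. Let $\cK$ be any such arc. We apply Lemma \ref{lem:cover} to the covering of Proposition \ref{prop:covering}. Since $\delta(\ell_\infty)=m$, Lemmas \ref{lem:def-ordinary} and \ref{lem:def-new} give
\begin{align*}
|\cK|&\leq 2(m-1)q+1-\binom{m-1}{2}+\frac{(m-1)(m+2)}{2}\,(q-1)+\binom m2+m\\
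&=\frac{(m-1)(m+6)}{2}\,q-\frac{m^2-3m-2}{2}.
\end{align*}
As $m\geq4$, we have $m^2-3m-2>0$, which concludes the proof.
\end{proof}

\begin{cor}\label{cor:order}
Let $m\geq4$ be a fixed power of $2$, and let $n\geq m^2$ range over the powers of $4$. Then the minimum of $t_m(\Pi)$ over all projective planes $\Pi$ of order $n$ is $\Theta(\sqrt n)$.
\end{cor}

\begin{proof}
Combine Proposition \ref{prop:lower} with Theorem \ref{thm:main} for $q=\sqrt n$.
\end{proof}

\begin{remark}\label{rem:limits}
The restrictions on $m$ and $q$ come from the second step of the construction. There we need an $m$-arc $D$ of the subplane $R_1$ that has exactly $m$ points on every line through a point of $C_1$. Looking at the lines through one such point gives $|D|=(m-1)(q+1)+1$, so $D$ must be a maximal arc. For $1<m<q$, a maximal arc of degree $m$ in $\PG(2,q)$ requires that $m$ divides $q$ \cite{Hirschfeld} and that $q$ is even \cite{BBM}. Other parameters therefore need a different way of covering the sets $R_t$.
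\end{remark}

\section{Conclusion and open problems}\label{sec:conclusion}

We have determined the order of magnitude of the smallest complete $m$-arcs in Hall planes of even order, for every fixed power of two $m\geq4$ (Theorem \ref{thm:main}). As a consequence, the counting bound \eqref{eq:lower} is sharp up to a constant factor for these degrees (Corollary \ref{cor:order}). The first question left open concerns the remaining degrees; see Remark \ref{rem:limits}.

\medskip
\noindent\textbf{Open Problem 1.} Let $m\geq3$ be fixed and not a power of $2$. Are there infinitely many planes, of order $n$, containing a complete $m$-arc with $O(\sqrt n)$ points? Does the same happen for planes of odd order?
\medskip

The two sides of Theorem \ref{thm:main} differ by a factor of order $m$. The arc $\cS$ itself has at most $2(m-1)q$ points, and the loss comes from the lines of $\cB_0$ through the $\binom m2$ vertices.

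\medskip
\noindent\textbf{Open Problem 2.} Is there an absolute constant $C$ such that $t_m(\Hall(q^2))\leq Cmq$ whenever $q$ is even and $m$ divides $q$?
\medskip

Finally, derivation is essential to the construction, since each set $C_u$ is collinear in $\PG(2,q^2)$.

\medskip
\noindent\textbf{Open Problem 3.} Is there a fixed $m$ such that $t_m(\PG(2,n))=O(\sqrt n)$ for infinitely many prime powers $n$?

\end{document}
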